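# Separating all five gravitational-wave polarizations of an inspiral with a single rotating detector

Claude

*Autonomous unpublished manuscript*

**Abstract.** A ground-based interferometer responds to five combinations of the six gravitational-wave polarizations allowed in metric theories of gravity. Numerical forecasts have shown that the Earth's rotation lets one Einstein Telescope separate a scalar mode from the two tensor modes, provided that all three follow one template. We prove that a single detector can determine all five. Under a necessary and sufficient condition on its site and orientation, the noise-free output of even an L-shaped interferometer fixes the source direction and five independent post-Newtonian waveforms. If the modes share a waveform, a triangular detector away from the equator and poles fixes their amplitude ratios without any template. We also derive the estimation errors. For short signals we obtain closed formulas for scalar and vector amplitudes, and find that discarding the template costs on average exactly half of the Fisher information. For five simultaneous amplitudes we obtain sharp scaling laws and an explicit error bound.

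## I. Introduction

Gravitational waves (GWs) from compact binaries are now used routinely to test general relativity (GR). GR predicts two tensor polarizations, whereas a general metric theory may add two vector and two scalar polarizations [1]. The two scalar modes are degenerate in a long-wavelength interferometer [2], so five modes are observable. Current data strongly disfavor waves without tensor modes, but say much less about mixtures [3]. For short signals, separating a mixture requires as many detectors as modes [4].

The Einstein Telescope (ET) and Cosmic Explorer (CE) will follow a binary neutron star (BNS) for hours. Takeda *et al.* [5] proposed treating one such detector, carried by the Earth, as a virtual network. Their model TS1 adds one real scalar amplitude $A_{S1}$ to a GR template. A numerical Fisher analysis gave a median error $\Delta A_{S1}=0.459$ for a BNS at redshift $0.1$ with the ET-D sensitivity. A single CE did not separate the three modes.

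More is known for periodic sources. The response of a rotating detector contains five sidereal harmonics [6], which have been used to search for nontensorial continuous waves [7] and to accelerate BNS likelihoods [8]. Monochromatic sources in a single space detector were treated in Ref. [9]. Kuwahara and Asada [10] reconstructed five periodic waveforms from a pulsar of known position and period. Their method needs a certain determinant to be positive, which they checked numerically and left unproved.

For inspirals, recent forecasts for a single ET [11] or LISA [12] use parametrized templates. Tests without templates have relied on networks [13–15], and Hu, Liang and Shao [15] left the construction of a single-detector null stream as an open problem. To our knowledge, it has not been established how many polarizations of an inspiral one detector determines, or how much must be assumed about their waveforms.

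We answer both questions analytically. Section II describes the detector signal and proves the determinant statement of Ref. [10]. Section III defines two models that extend TS1, and Section IV sets up the Fisher analysis. Section V contains the uniqueness theorems and the error formulas. Section VI discusses their scope, and Section VII concludes. We set $G=c=1$.

## II. Detector signal

### A. Polarization modes

Let $\mathbf n$ point to the source, and let $(\mathbf e_x,\mathbf e_y,\mathbf n)$ be orthonormal. Omitting tensor-product signs, the polarization tensors are

$$
\begin{aligned}
e^+&=\mathbf e_x\mathbf e_x-\mathbf e_y\mathbf e_y, & e^x&=\mathbf e_x\mathbf n+\mathbf n\mathbf e_x, & e^b&=\mathbf e_x\mathbf e_x+\mathbf e_y\mathbf e_y,\\
e^\times&=\mathbf e_x\mathbf e_y+\mathbf e_y\mathbf e_x, & e^y&=\mathbf e_y\mathbf n+\mathbf n\mathbf e_y, & e^l&=\sqrt2\,\mathbf n\mathbf n .
\end{aligned}\tag{1}
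$$

An interferometer sees only the traceless part $H$ of the strain $\sum_A h_Ae^A$. We use the inner product $\langle H,H'\rangle=\frac12\bar H_{ab}H'_{ab}$. The tensors $e^+,e^\times,e^x,e^y$ and $e^s=(e^b-2\mathbf n\mathbf n)/\sqrt3$ are an orthonormal basis of the traceless symmetric tensors, and $h_s=(h_b-\sqrt2h_l)/\sqrt3$. Thus $\mathbf n$ and $H$ together give all five observable amplitudes. All modes are assumed to travel at the speed of light.

### B. Time-dependent response

Let $\Lambda$ be the latitude of the site, and write $S=\sin\Lambda$ and $C=\cos\Lambda$. The sidereal phase is $\theta=\Omega t$, and $T=2\pi/\Omega$ is the sidereal day. In equatorial coordinates, the local south, east and vertical directions are

$$
\mathbf e_1=(S\cos\theta,S\sin\theta,-C),\quad
\mathbf e_2=(-\sin\theta,\cos\theta,0),\quad
\mathbf e_3=(C\cos\theta,C\sin\theta,S).\tag{2}
$$

With $H_{ij}=\mathbf e_i\cdot H\cdot\mathbf e_j$, define

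$$
\mathbf y[H](\theta)=(y_1,y_2)=\left(\tfrac12(H_{11}-H_{22}),\;H_{12}\right).\tag{3}
$$

An L-shaped detector whose first arm is at angle $\gamma$ from $\mathbf e_1$ has the response $y_\gamma=y_1\cos2\gamma+y_2\sin2\gamma$. We model a triangle as three colocated interferometers with equal, independent noise. Orthogonal combinations of them give a signal-free channel and the two channels $y_1,y_2$. We absorb their common factor $3/(2\sqrt2)$ into the noise spectrum.

The detector is at $\mathbf r(t)=\mathbf r_E(t)+R_E\mathbf e_3$, where $\mathbf r_E$ is the position of the geocenter and $R_E$ is the Earth's radius. Including the Doppler delay, an L-shaped detector records

$$
s(t)=y_\gamma\big[H(t+\mathbf n\cdot\mathbf r(t))\big](\Omega t),\tag{4}
$$

and a triangle records this for every $\gamma$.

From Eq. (2), $\partial_\theta\mathbf e_1=S\mathbf e_2$, $\partial_\theta\mathbf e_2=-S\mathbf e_1-C\mathbf e_3$ and $\partial_\theta\mathbf e_3=C\mathbf e_2$. For constant $H$ it follows that

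$$
\partial_\theta\mathbf y=2S\,(y_2,-y_1)+C\,(H_{23},-H_{13}).\tag{5}
$$

### C. Sidereal Fourier components

We encode a complex traceless symmetric tensor as a quartic, as in Majorana's description of spin states [16]. Let $\boldsymbol\xi=(1,i,0)$, $\mathbf k=(0,0,1)$ and $\boldsymbol\ell(\zeta)=\boldsymbol\xi-2\zeta\mathbf k-\zeta^2\bar{\boldsymbol\xi}$. Since $H_{\xi\bar\xi}=-H_{kk}$,

$$
q(\zeta)=\sum_{j=0}^4q_j\zeta^j:=\boldsymbol\ell\cdot H\cdot\boldsymbol\ell
=H_{\xi\xi}-4H_{\xi k}\zeta+6H_{kk}\zeta^2+4H_{\bar\xi k}\zeta^3+H_{\bar\xi\bar\xi}\zeta^4.\tag{6}
$$

The map $H\mapsto q$ is a linear bijection, and the numbers $b_j=q_j/\sqrt{8\binom4j}$ are orthonormal components of $H$.

Away from the poles, put $z=e^{i\theta}$ and $\kappa=C/(1+S)$. Equation (2) gives

$$
\mathbf e_1+i\mathbf e_2=\frac{1+S}{2z}\,\boldsymbol\ell(\kappa z),\qquad
\mathbf e_1-i\mathbf e_2=-\frac{1-S}{2z}\,\boldsymbol\ell(-z/\kappa).
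$$

The combinations $y_\pm=y_1\pm iy_2$ are therefore

$$
y_+=\frac{(1+S)^2}{8z^2}\,q(\kappa z),\qquad y_-=\frac{(1-S)^2}{8z^2}\,q(-z/\kappa).\tag{7}
$$

For an L-shaped detector we recover the five harmonics of Ref. [6] in the form $y_\gamma=\frac1{16}\sum_jc_jq_jz^{j-2}$, where

$$
\begin{aligned}
c_0&=\bar c_4=2(1+S^2)\cos2\gamma-4iS\sin2\gamma,\\
c_1&=-\bar c_3=2C(S\cos2\gamma-i\sin2\gamma),\qquad c_2=2C^2\cos2\gamma .
\end{aligned}\tag{8}
$$

By continuity this also holds at the poles. All five coefficients are nonzero exactly when

$$
C\neq0,\qquad\cos2\gamma\ne0,\qquad(S,\sin2\gamma)\neq(0,0).\tag{9}
$$

We call such a detector *regular*. The condition excludes the poles, arms at $45^\circ$ to the meridian, and an equatorial site with an arm along the meridian. A triangle is called regular whenever $C\ne0$, since some $\gamma$ then satisfies Eq. (9).

**Lemma 1.** *The response of a regular detector at five distinct sidereal phases determines a constant $H$. A detector that is not regular is blind at all times to some $H\neq0$.*

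*Proof.* The function $z^2y_\gamma$ is a polynomial of degree at most four, so five values determine every $c_jq_j$. If $c_j=0$, then $q_j$ is invisible. At a pole, $c_1=c_2=c_3=0$ for every $\gamma$. ∎

This settles the question in Ref. [10]. The antenna matrix used there represents the quadratic form $\sum_a y_\gamma[H](\theta_a)^2$ in a polarization basis. It is positive definite if and only if the detector is regular and at least five distinct phases occur. A change of source direction acts orthogonally on the basis, so the determinant is the same over the whole sky.

## III. Polarization models

We remove the template assumption of TS1 in two different ways.

**Model I (independent waveforms).** The five components of $H(t)$ are unrelated real functions. We require only that they extend analytically to a half-plane $\operatorname{Re}t<t_0$ and obey there

$$
\|H(t)\|\le K\exp(|t|^\beta)\quad\text{for some }K\text{ and some }0<\beta<1.\tag{10}
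$$

This class contains every finite sum of terms $\mathcal A(\tau)\cos\Phi(\tau)$, where $\tau$ is the time to coalescence and $\mathcal A,\Phi$ are finite combinations of $\tau^a(\ln\tau)^m$, with $m$ a nonnegative integer and $a<1$ in $\Phi$. The leading phase exponent is $5/8$ in GR, and $7/8$ for a dipole correction. The class therefore contains time-domain post-Newtonian (PN) waveforms of circular, nonprecessing binaries at every order. Each polarization may have its own amplitude law, phase law and harmonics.

**Model C (common arbitrary waveform).** The strain is $\operatorname{Re}[w_0(t)H]$, with $H$ a constant complex tensor and $w_0$ unknown. Similar models are used for networks in Ref. [14]. A triangle records the real part of

$$
w(t)\,\mathbf y[H](\Omega t),\qquad w(t)=w_0(t+\mathbf n\cdot\mathbf r(t)).\tag{11}
$$

We assume only that $w$ contains no frequencies below $2/T\simeq23\ \mu$Hz. The complex signal (11) is then obtained from the real one by discarding negative frequencies. Masses, spins, Doppler shifts and any non-GR phase evolution are all contained in $w$.

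## IV. Setup

### A. Fisher analysis

We compute errors in Model C, with stationary Gaussian noise of spectrum $S_n$ and a fiducial chirp of frequency $f(t)$. As in Ref. [5], we use the stationary phase approximation [17]. For variations $\delta H$ and $\delta w=\eta w$, the Fisher quadratic form is

$$
\mathcal I=\int\big|\mathbf y[\delta H]+\eta\,\mathbf y[H]\big|^2d\mu,\qquad d\mu=\frac{|w(t)|^2}{S_n(f(t))}\,dt .\tag{12}
$$

For an L-shaped detector, replace $\mathbf y$ by $y_\gamma$. The total weight $\rho_0^2=\int d\mu$ is the squared signal-to-noise ratio (SNR) for unit response. For a complex amplitude, $(\Delta h_A)^2$ denotes the mean of the variances of its real and imaginary parts.

If the waveform is *known*, then $\eta=0$. If it is *arbitrary*, we minimize over $\eta$ at each instant. With $\mathbf u\wedge\mathbf v=u_1v_2-u_2v_1$, Lagrange's identity gives

$$
\mathcal I_{\rm arb}=\int\frac{\big|\mathbf y[H]\wedge\mathbf y[\delta H]\big|^2}{|\mathbf y[H]|^2}\,d\mu .\tag{13}
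$$

Here $\delta H$ matters only modulo $H$, so it is the amplitude ratios that are measured. The information for any parametrized family of common waveforms lies between these two cases.

### B. Analytical setup

For a Newtonian chirp the time to coalescence is $\tau(f)=\frac5{256}\mathcal M^{-5/3}(\pi f)^{-8/3}$, where $\mathcal M$ is the redshifted chirp mass. Let $\theta_c$ be the sidereal phase at coalescence and $f_*$ a reference frequency. Then

$$
\theta=\theta_c-\varepsilon X,\qquad X=(f/f_*)^{-8/3},\qquad\varepsilon=\Omega\,\tau(f_*)\propto\mathcal M^{-5/3}.\tag{14}
$$

Since $d\mu\propto f^{-7/3}df/S_n$, in a fixed bounded frequency band we have $d\mu=\rho_0^2\,p(X)\,dX$ with a probability density $p$ independent of the mass. The *short-signal limit* is $\varepsilon\to0$ at fixed $p$.

If $S_n\propto f^{-\nu}$ at low frequency, then $p(X)\asymp X^{-1-\alpha}$ for large $X$, with $\alpha=(3\nu-4)/8$. Here $\asymp$ means equality up to factors bounded above and below. A hard low-frequency cutoff is denoted by $\alpha=\infty$. We assume that $p$ is piecewise continuous and that $\alpha>2$. The quantity

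$$
\sigma=\varepsilon\sqrt{\operatorname{Var}X}
$$

is then finite. It is the root-mean-square rotation angle during the signal, weighted by SNR squared.

For a *PN template with unknown direction*, the variations are the phases

$$
\eta=i\psi(f)+2\pi if\,\delta\mathbf n\cdot\mathbf r(t),\qquad\psi\in\Psi .\tag{15}
$$

The real space $\Psi$ is spanned by $1$, $f$, $f^{-5/3}$ and the finitely many higher PN terms of the phase. This allows for unknown masses, spins, and coalescence time and phase. Define $\mathcal R$ by

$$
(1-\mathcal R^2)\operatorname{Var}X=\min_{\psi\in\Psi}\int(X-\psi)^2p\,dX .
$$

Since $f^{-8/3}\notin\Psi$, we have $\mathcal R^2<1$.

## V. Results

### A. Five independent waveforms

In this subsection the geocenter follows a Kepler ellipse inclined to the equator. We take the year to be a rational multiple of the sidereal day, a choice that can match the true ratio to any accuracy.

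**Theorem 1.** *Let $(\mathbf n,H)$ and $(\mathbf n',H')$ be waves in Model I, with $H$ not a polynomial in $t$. Suppose that a regular detector records the same signal from both during an open time interval in which both retarded times precede $t_0$. Then $\mathbf n'=\mathbf n$ and $H'=H$.*

*If the orbital motion is omitted, the only other solution is the reflection of $\mathbf n$ in the equatorial plane, with $H$ shifted in time. If the detector is not regular, uniqueness fails for every wave.*

We use Carlson's theorem [18]: a function analytic for $\operatorname{Re}\zeta\ge0$, bounded there by $Ke^{a|\zeta|}$ with $a<\pi$, and zero at $\zeta=0,1,2,\dots$, vanishes identically. Consequently, a function obeying Eq. (10) vanishes identically if it vanishes on any real arithmetic progression tending to $-\infty$.

*Proof.* It suffices to treat one regular L-shaped channel.

*Step 1: the virtual network.* Both outputs are real analytic, so they also agree at all earlier times. Let $P$ be a common period of the day and the year. For a fixed real $u$, define

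$$
G_u(t)=y_\gamma\big[H(t+\mathbf n\cdot\mathbf r(u))-H'(t+\mathbf n'\cdot\mathbf r(u))\big](\Omega u).
$$

This is the difference that would be recorded by a detector frozen in its position and orientation at time $u$. At $t=u-jP$ it equals the difference of the actual outputs, which is zero for all large integers $j$. Carlson's theorem gives $G_u\equiv0$.

With $\boldsymbol\delta=\mathbf n-\mathbf n'$, we obtain

$$
y_\gamma\big[H(t+\boldsymbol\delta\cdot\mathbf r(u))\big](\Omega u)=y_\gamma\big[H'(t)\big](\Omega u)\tag{16}
$$

for all $u$ and all sufficiently negative $t$. The variables $t$ and $u$ are now independent, which makes the virtual network of Ref. [5] exact.

*Step 2: the orbit.* Compare Eq. (16) at $u$ and $u+T$. The function $t\mapsto y_\gamma[H(t)](\Omega u)$ is invariant under a shift by

$$
L(u)=\boldsymbol\delta\cdot[\mathbf r_E(u+T)-\mathbf r_E(u)].
$$

If $L(u)\ne0$, Carlson's theorem makes this function constant. By continuity the same holds for an interval of $u$, so $H$ is constant by Lemma 1. That is excluded, and hence $\boldsymbol\delta\cdot\mathbf r_E$ has period $T$.

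If $\boldsymbol\delta$ had a component in the orbital plane, $\boldsymbol\delta\cdot\mathbf r_E$ would reach its maximum only once a year. Therefore $\boldsymbol\delta$ is normal to that plane.

*Step 3: the rotation.* We now have $\boldsymbol\delta\cdot\mathbf r=a_0+a\cos(\theta-\varphi)$, where $\theta=\Omega u$ and $a=R_EC\,|\boldsymbol\delta\times\mathbf k|$. Suppose that $a\neq0$, and put $v=\cos(\theta-\varphi)$. A trigonometric polynomial of degree two can be written as

$$
y_\gamma[H](\theta)=U_H(v)+\sin(\theta-\varphi)\,V_H(v),
$$

where $U_H$ and $V_H$ are polynomials of degree at most two whose coefficients are linear in $H$. Separating the parts of Eq. (16) that are even and odd in $\theta-\varphi$ gives

$$
U_{H(t')}(v)=U_{H'(t)}(v),\qquad v=(t'-t-a_0)/a,
$$

and the same identity for $V$, on an open set of pairs $(t,t')$.

The left side is at most quadratic in $t$ at fixed $t'$. The right side is at most quadratic in $t'$ at fixed $t$. Their common value is thus locally a polynomial in $(t,t')$, and so in $(t',v)$. The coefficients of $U_{H(t')}$ and $V_{H(t')}$ are therefore polynomials in $t'$. They determine $H(t')$ linearly by Lemma 1, so $H$ is a polynomial. This contradiction shows that $a=0$, that is, $\boldsymbol\delta\parallel\mathbf k$.

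*Step 4: conclusion.* The Earth's axis is not normal to its orbit, so $\boldsymbol\delta=0$. Equation (16) and Lemma 1 then give $H'=H$.

Without the orbital motion, Step 3 alone allows $\mathbf n'$ to be $\mathbf n$ or its reflection, with $H'(t)=H(t+a_0)$. Substitution in Eq. (4) shows that both choices reproduce the signal.

Finally, if the detector is not regular, one may add to $H$ any waveform of the model times a real invisible tensor, which exists by Lemma 1. ∎

**Corollary.** *Consider a regular detector, including its orbital motion, and a wave with $H_{\xi\xi}(t)$ not constant. The Fisher matrix of any finite-parameter family is nonsingular, provided that its variations $(\delta\mathbf n,\delta H)$ are linearly independent and each $\delta H$ belongs to Model I.*

*Proof.* By Cauchy's estimate, $\dot H$ belongs to Model I on a smaller half-plane. If a variation of the output vanishes, Step 1 gives

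$$
y_\gamma\big[\delta H(t)+(\delta\mathbf n\cdot\mathbf r(u))\dot H(t)\big](\Omega u)=0 .
$$

Subtracting the same equation at $u+T$ and using Lemma 1 shows, as in Step 2, that $\delta\mathbf n$ is normal to the orbit. Write $\delta\mathbf n\cdot\mathbf r=a_0+a\cos(\theta-\varphi)$. The coefficient of $z^{-3}$ is then proportional to $a\,c_0\dot H_{\xi\xi}$, so $a=0$. Hence $\delta\mathbf n=0$, and Lemma 1 gives $\delta H=0$. ∎

All errors in such a family are therefore finite and fall as $1/\mathrm{SNR}$, even with five modes, an unknown direction and a single CE.

### B. Five polarizations without a template

A single channel cannot constrain $H$ if $w$ is arbitrary. With two channels, $w$ can be eliminated by cross multiplication, as in null streams [13,14] and blind channel identification [19]. We show that for a rotating triangle this leaves no ambiguity for any source.

**Theorem 2.** *Let a triangle lie at latitude $0<|\Lambda|<\pi/2$, and let $H,H'\ne0$. Suppose that $w\,\mathbf y[H]=w'\,\mathbf y[H']$ at seven instants with distinct sidereal phases at which $w\ne0$. Then $H'$ is a multiple of $H$.*

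*The statement fails for every choice of six instants, and it fails at the equator and at the poles.*

*Proof.* At the seven instants, $\mathbf y[H]\wedge\mathbf y[H']=0$. By Eq. (7), this wedge equals $iC^4W(z)/(128z^4)$, where

$$
W(z)=q(\kappa z)\,q'(-z/\kappa)-q'(\kappa z)\,q(-z/\kappa)\tag{17}
$$

and $q'$ is the quartic of $H'$. The coefficients of $z^0$ and $z^8$ cancel. Thus $W/z$ has degree at most six, and seven zeros force $W\equiv0$.

Suppose that $q$ and $q'$ are independent. A change of basis in their span multiplies $W$ by a nonzero constant, so we may take them monic with degrees $j<j'$. The coefficient of $z^{j+j'}$ in $W$ is then

$$
(-1)^j\left[(-1/\kappa)^{j'-j}-\kappa^{j'-j}\right].
$$

It is nonzero because $\kappa>0$ and $\kappa\ne1$. This contradiction proves uniqueness.

For six instants, the conditions $W(z_a)=0$ are six linear equations in the Plücker coordinates of the plane spanned by $H$ and $H'$. The planes in $\mathbb C^5$ form a projective variety of dimension six, and such a variety meets the intersection of any six hyperplanes [20]. On a solution plane, $\mathbf y$ has rank at most one at each instant. Choose independent $H,H'$ in this plane outside the kernels of the rank-one maps. Suitable values of $w'$ then reproduce the data.

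At the equator $\kappa=1$, and every even quartic gives $y_2\equiv0$. Two such tensors give the same data, after rescaling $w$, wherever both have $y_1\neq0$. At a pole, Lemma 1 supplies invisible tensors. ∎

Theorem 2 provides a single-detector null stream of the kind sought in Ref. [15]. For complex two-channel data $\mathbf d(t)$ and a trial tensor $H_0$, put

$$
N_{H_0}(t)=\frac{\mathbf y[H_0](\Omega t)\wedge\mathbf d(t)}{|\mathbf y[H_0](\Omega t)|}.\tag{18}
$$

For every waveform, this stream is free of signal if and only if $H\propto H_0$. With an electromagnetic counterpart, the wave is therefore purely tensorial exactly when some $H_0$ transverse to $\mathbf n$ cancels the signal.

A scalar admixture can be identified even without a counterpart. A tensor–scalar mixture satisfies $H\mathbf n=\lambda\mathbf n$ with $\lambda\neq0$. If it were a pure tensor wave from $\mathbf n'$, then $H\mathbf n'=0$, and symmetry would give $\mathbf n\cdot\mathbf n'=0$. It follows that $H=\lambda\operatorname{diag}(1,0,-1)$ in a real frame. Hence, unless all components of the mixture oscillate in phase, no pure tensor wave of Model C reproduces it, whatever its direction and waveform.

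### C. Errors for one additional mode

Let $\vartheta$ be the zenith angle of the source at coalescence, and choose $\mathbf e_x$ in the vertical plane through the source. Define

$$
g_b=-\frac{\sin2\vartheta}{1+\cos^2\vartheta},\qquad
g_x=\frac{3\cos^2\vartheta-1}{1+\cos^2\vartheta},\qquad
g_y=\frac1{\cos\vartheta}.\tag{19}
$$

**Theorem 3.** *Consider a regular triangle and a fiducial GR signal. Let $h_+$, $h_\times$ and one further amplitude $h_A$, with $A\in\{b,x,y\}$, be free complex parameters. Assume that $\cos\vartheta\neq0$ and $g_A\ne0$. The following hold up to factors tending to one in the short-signal limit.*

*(a) With known waveform and direction,*

$$
\Delta h_A=\Delta_A:=\frac{1}{\rho_0\,\sigma\,|g_A|\cos\Lambda}.\tag{20}
$$

*(b) With arbitrary waveform and known direction,*

$$
\Delta h_A=\frac{\Delta_A}{\sin\chi},\qquad
\sin\chi=\frac{|\mathbf y_c\wedge\mathbf v_A|}{|\mathbf y_c|\,|\mathbf v_A|},\tag{21}
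$$

*whenever $\sin\chi\neq0$. Here $\mathbf y_c=\mathbf y[H](\theta_c)$, and $\mathbf v_A$ is given in Eq. (24). Under rotations of the source about the vertical, the mean of $\sin^2\chi$ is exactly $1/2$.*

*(c) With a PN template and unknown direction, for a binary of inclination $\iota\neq\pi/2$,*

$$
\Delta h_b=B\,\Delta_b\left[1+\frac{g_x^2}{g_y^2}\,\frac{\varrho^2+\varrho^{-2}}2\right]^{1/2},
\qquad\varrho=\frac{2|\cos\iota|}{1+\cos^2\iota},\tag{22}
$$

*where $1\le B\le(1-\mathcal R^2)^{-1/2}$.*

*Proof.* Let $\mathbf a$ be the horizontal unit vector toward the source, at azimuth $\phi$ from $\mathbf e_1$. Then

$$
\mathbf n=\mathbf a\sin\vartheta+\mathbf e_3\cos\vartheta,\qquad
\mathbf e_x=\mathbf a\cos\vartheta-\mathbf e_3\sin\vartheta,\qquad
\mathbf e_y=\mathbf e_3\times\mathbf a .
$$

The map $(h_+,h_\times)\mapsto\mathbf y(\theta_c)$ has determinant $\frac12\cos\vartheta\,(1+\cos^2\vartheta)\ne0$. Tensor modes can therefore cancel any additional mode at $\theta_c$. The combinations with $\mathbf y(\theta_c)=0$ are

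$$
K_b=e^b+\frac{\sin^2\vartheta}{1+\cos^2\vartheta}\,e^+,\quad
K_x=e^x-\frac{\sin2\vartheta}{1+\cos^2\vartheta}\,e^+,\quad
K_y=e^y-e^\times\tan\vartheta .\tag{23}
$$

The horizontal parts of $K_A\mathbf e_3$ are $g_b\mathbf a$, $g_x\mathbf a$ and $g_y\mathbf e_y$, respectively. By Eq. (5), the slopes $\mathbf v_A=\partial_\theta\mathbf y[K_A](\theta_c)$ are

$$
\mathbf v_{b,x}=Cg_{b,x}(\sin\phi,-\cos\phi),\qquad\mathbf v_y=Cg_y(\cos\phi,\sin\phi).\tag{24}
$$

As $\varepsilon\to0$, the responses to tensor variations converge in $L^2(p)$ to constants that fill $\mathbb C^2$. Also $\varepsilon^{-1}\mathbf y[K_A]\to-X\mathbf v_A$ in $L^2(p)$, by dominated convergence with a bound proportional to $X$. The rescaled Fisher matrices therefore converge, and so do their inverses whenever the limit is nonsingular.

(a) Minimizing over the constant replaces $X$ by its deviation from the mean. The information on $h_A$ is $\rho_0^2\sigma^2|\mathbf v_A|^2$, which gives Eq. (20).

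(b) Apply the same argument to Eq. (13). Tensor variations modulo $H$ supply an arbitrary complex constant, and the information is $\rho_0^2\sigma^2|\mathbf y_c\wedge\mathbf v_A|^2/|\mathbf y_c|^2$.

Rotating the source by an angle $\phi$ rotates $\mathbf y_c$ by $2\phi$ and $\mathbf v_A$ by $\phi$. Relative to $\mathbf y_c$, the real vector $\mathbf v_A$ thus turns uniformly through a full circle. The mean of $\sin^2\chi$ is therefore $1/2$.

(c) First expand $\mathbf r(t)$ in Eq. (15) about coalescence. The constant and linear terms give phases proportional to $f$ and $fX\propto f^{-5/3}$, which lie in $\Psi$. Velocity and acceleration are bounded, so the remainder divided by $\varepsilon$ is at most a constant times $X\min(\varepsilon X,1)$. This tends to zero in $L^2(p)$. The Doppler phase therefore drops out at leading order.

Next, a displacement $\delta\mathbf n=a_1\mathbf e_x+a_2\mathbf e_y$ changes the wave frame by $\delta\mathbf e_x=-a_1\mathbf n$ and $\delta\mathbf e_y=-a_2\mathbf n$. It is equivalent to the vector amplitudes

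$$
\delta h_x=-a_1h_+-a_2h_\times,\qquad\delta h_y=a_2h_+-a_1h_\times .\tag{25}
$$

Regard $h_+,h_\times\in\mathbb C=\mathbb R^2$ as the columns of a real matrix $M$. Its singular values are the semiaxes of the polarization ellipse, whose ratio is $\varrho\neq0$. Equation (25) says that $\delta h_y$ is a free complex parameter and that $\delta h_x=MJM^{-1}\delta h_y$, with $J$ a quarter turn. By the singular value decomposition, the squared Frobenius norm of $MJM^{-1}$ is $\varrho^2+\varrho^{-2}$.

The total slope $\mathbf v=\sum_A\delta h_A\mathbf v_A$ has the orthogonal components

$$
u_1=C(g_b\,\delta h_b+g_x\,\delta h_x),\qquad u_2=Cg_y\,\delta h_y .
$$

Before minimizing over $\psi$, the information is $\rho_0^2\sigma^2(|u_1|^2+|u_2|^2)$. The four real components of $(u_1,u_2)$ thus have independent errors $1/(\rho_0\sigma)$. Solving for $\delta h_b$ gives Eq. (22) with $B=1$.

Finally, $\psi$ affects only the real component of $\mathbf v$ along $i\mathbf y_c$, and multiplies its information by $1-\mathcal R^2$. The covariance matrix therefore lies between the one just found and $(1-\mathcal R^2)^{-1}$ times it. ∎

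Equation (20) does not depend on azimuth. By part (b), discarding the template altogether thus removes on average half of the leading-order information. Since $|g_x/g_y|\le1$, the square root in Eq. (22) is at most $\sqrt2$ for circular polarization.

### D. Errors for up to five modes

**Theorem 4.** *Let the detector be regular and the direction known. For an arbitrary waveform, also let $\Lambda\ne0$. In the short-signal limit, the largest error among the free amplitudes (or their ratios, for an arbitrary waveform) satisfies*

$$
\Delta h\asymp\rho_0^{-1}\,\varepsilon^{-\min(k,\;\alpha/2)}\qquad(\alpha\ne2k),\tag{26}
$$

*with $k$ given in Table I. The first two entries of the first row require $\cos\vartheta$ and the relevant $g_A$ to be nonzero. The other entries hold for all but finitely many $\theta_c$.*

**Table I.** The exponent $k$. T, V and S denote the tensor, vector and scalar modes.

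| Detector and waveform | T+S | T+V | T+V+S |
|---|---|---|---|
| Triangle, known | 1 | 1 | 2 |
| Triangle, arbitrary | 1 | 2 | 3 |
| L-shaped, known | 2 | 3 | 4 |

*Proof.* In each case $\mathcal I=\rho_0^2\int|F(\theta_c-\varepsilon X)|^2p\,dX$. Here $F$ ranges over a finite-dimensional space of bounded functions that are analytic near $\theta_c$. For Eq. (13), we exclude the finitely many $\theta_c$ at which $\mathbf y[H]=0$. By Lemma 1 and Theorem 2, no nonzero parameter variation gives an $F$ that vanishes on an interval. Let $k$ be the largest order of vanishing at $\theta_c$ of a nonzero $F$.

For a unit variation, at least one Taylor coefficient of order at most $k$ is bounded away from zero, uniformly by compactness. Restrict the integral to a bounded interval on which $p$ is bounded below. Equivalence of norms on polynomials of degree at most $k$ gives $\mathcal I\ge{\rm const}\,\rho_0^2\varepsilon^{2k}$ for small $\varepsilon$. For finite $\alpha$, restricting instead to $1\le\varepsilon X\le2$ gives $\mathcal I\ge{\rm const}\,\rho_0^2\varepsilon^\alpha$.

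Conversely, a function vanishing to order $k$ obeys $|F|\le{\rm const}\,\min(1,(\varepsilon X)^k)$. Its information is at most ${\rm const}\,\rho_0^2\varepsilon^{\min(2k,\alpha)}$. These bounds fix the order of the smallest Fisher eigenvalue and prove Eq. (26).

It remains to find $k$. The Wronskian of $d$ independent trigonometric polynomials has finitely many zeros, and away from them $k=d-1$. For $N$ modes, Lemma 1 gives $d=N$ in the last row, and Theorem 2 gives $d=N-1$ in the middle row.

In the first row, Eqs. (23) and (24) give $k=1$ for T+S and T+V. With five modes, Eq. (5) shows that $\mathbf y=\partial_\theta\mathbf y=0$ exactly when $H\propto\operatorname{diag}(1,1,-2)$ in the local frame. For this tensor $\partial_\theta^2y_1=C^2(H_{22}-H_{33})\ne0$, so $k=2$. ∎

For example, $S_n\propto f^{-8}$ gives $\alpha=5/2$. A triangle then measures three modes with a known waveform with errors of order $\varepsilon^{-1}/\rho_0$. It measures all five with an arbitrary waveform with errors of order $\varepsilon^{-5/4}/\rho_0$.

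The last result has explicit constants and needs no short-signal limit. Define

$$
\rho_{\rm day}^{-2}=\frac1{4\pi^2}\int_{\theta_c-2\pi}^{\theta_c}\frac{d\theta}{m(\theta)},\qquad m=\frac{d\mu}{d\theta}.
$$

Write the response as $\sum_j\mathbf u_jb_jz^{j-2}$ and let $D_j=|\mathbf u_j|^2$. For a triangle, Eq. (7) gives

$$
D_0=D_4=\frac{1+6S^2+S^4}8,\qquad D_1=D_3=\frac{C^2(1+S^2)}2,\qquad D_2=\frac{3C^4}4.\tag{27}
$$

For an L-shaped detector, $D_j=\binom4j|c_j|^2/32$.

**Theorem 5.** *Let the detector be regular and the waveform and direction known, with all five complex amplitudes free. There are unbiased linear estimators such that, for each $A\in\{+,\times,x,y,s\}$,*

$$
\overline{(\Delta h_A)^2}=\frac1{5\rho_{\rm day}^2}\sum_{j=0}^4\frac1{D_j}.\tag{28}
$$

*The bar averages over direction and polarization angle at fixed $\mu$. The optimal errors are no larger.*

*Proof.* Using the last sidereal day, set

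$$
\hat b_j=\frac1{2\pi D_j}\int z^{2-j}\,\bar{\mathbf u}_j\cdot\frac{\mathbf d}{w}\,d\theta .
$$

Orthogonality of the harmonics makes $\hat b_j$ unbiased. By Eq. (12), the noise in $\mathbf d/w$ is white in $\theta$, with intensity $1/m$ in each real component. The real and imaginary parts of $\hat b_j$ therefore have variance $1/(D_j\rho_{\rm day}^2)$.

Rotations act irreducibly on traceless symmetric tensors. By Schur orthogonality, the rotation average of $|\langle e^A,\delta H\rangle|^2$ is $\frac15\sum_j|\delta b_j|^2$. Taking the expectation over the noise gives Eq. (28). ∎

As an illustration, consider a triangle at $\Lambda=45^\circ$, for which $\frac15\sum_jD_j^{-1}\simeq2.89$. Reference [5] quotes $\tau(5\,{\rm Hz})=1.77$ h for its BNS, which is a rotation of $0.465$ rad. Its median SNRs, $50.7$ above 1 Hz and $49.8$ above 5 Hz, suggest that $3.5\%$ of the weight lies below 5 Hz.

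Adopt this fraction, and take the model spectrum $S_n\propto f^{-8}$ below 5 Hz. There $m=0.0129\,\rho_0^2\,(\theta_c-\theta)^{-7/2}$. Assume also that $m$ does not fall below its 5 Hz value at later times. Then

$$
\frac{\rho_0^2}{\rho_{\rm day}^2}\simeq\frac{(2\pi)^{5/2}}{4.5\times0.0129}\simeq1.7\times10^3 .
$$

The direction-averaged squared SNR is $\bar\rho^2=\frac25\rho_0^2\|H\|^2$. Each of the five amplitudes therefore has a root-mean-square error below $45\|H\|/\bar\rho$. This is $0.9\|H\|$ at $\bar\rho=50$, and $0.09\|H\|$ for a source ten times closer. These numbers belong to the model spectrum, and are not a forecast for the actual ET-D curve.

## VI. Discussions

### A. Relation to earlier forecasts

In TS1 the scalar amplitude is $h_b=\sqrt{45/2}\,A_{S1}\sin\iota$, and it has a fixed phase. For short signals at $A_{S1}=0$ and without priors, its error lies between Eq. (20) and $\sqrt2$ times Eq. (22). The lower bound holds because fixing the waveform and direction cannot increase the error. The upper bound holds because the variations of TS1 are among those allowed in Theorem 3(c).

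Since $\sigma\propto\mathcal M^{-5/3}$, these formulas account for the poor results for binary black holes in Ref. [5]. Table I also shows that low-frequency noise is not the only difference between ET and CE. With the same spectrum, an L-shaped detector has a worse exponent for the scalar mode than a triangle.

We have not carried out a population forecast. Our results concern what one detector can determine, and we do not claim tighter numerical limits than the network forecasts of Refs. [11,15].

### B. Limitations

Theorem 1 is a noise-free statement based on analytic continuation. Its corollary gives finite errors for each finite-parameter family, but no bound that is uniform over Model I. Some restriction such as Eq. (10) is unavoidable, because unrestricted tensor waveforms can fit one channel wherever its tensor response is nonzero.

Model C requires constant amplitude ratios, as for the leading quadrupole radiation of a nonprecessing binary. Precession and higher multipoles must be accounted for before a residual in Eq. (18) is attributed to new polarizations.

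Theorems 3 and 4 describe Fisher errors, so they apply at high SNR, and they are asymptotic in $\varepsilon$. For a BNS observed from about 2 Hz, the full integrals (12) and (13), or Theorem 5, should be used.

### C. Experimental aspects

For a triangle, the leading information on an additional mode is proportional to $\cos^2\Lambda$, which favors low latitudes. The guarantee of Theorem 2 is lost on the equator, however. For an L-shaped detector, $D_2=\frac34\cos^4\Lambda\cos^22\gamma$. Arms near $45^\circ$ to the meridian should therefore be avoided if a single-site test of all five modes is wanted.

## VII. Conclusion

We have shown that the Earth's rotation lets one detector determine all five observable polarizations of an inspiral. Table II compares the uniqueness results with earlier work.

**Table II.** Polarization separation with one ground-based detector.

| | Modes | Waveforms | Direction | Basis |
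|---|---|---|---|---|
| Ref. [5] | 3 | one GR template | fitted | numerical Fisher matrix |
| Ref. [10] | 5 | periodic, known period | known | determinant checked numerically |
| Theorem 1 | 5 | independent PN chirps | determined | global proof, any regular detector |
| Theorem 2 | 5 | common, arbitrary | needed only to label the components of $H$ | global proof, triangle |

For short signals, the error on one additional mode is inversely proportional to the SNR, the weighted rotation angle and the cosine of the latitude. When the direction is known, half of that information survives on average without a template. The errors for five modes follow the sharp scaling law (26) and, for a known waveform and direction, obey the explicit bound (28).
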